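\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\Gr{{\rm Gr}}\def\GL{{\rm GL}}\def\HN{{\rm HN}}\def\Aut{{\rm Aut}}
\def\av{{\rm av}}\def\pr{{\rm pr}}
\def\Bp{B_{\rm dR}^+}\def\Bd{B_{\rm dR}}
\def\E{{\mathcal E}}\def\F{{\mathcal F}}\def\K{{\mathcal K}}
\def\cP{{\mathcal P}}\def\cQ{{\mathcal Q}}\def\R{{\mathcal R}}
\def\D{{\mathcal D}}\def\V{{\mathcal V}}\def\I{{\mathcal I}}
\def\Q{{\mathbb Q}}\def\Cp{{\mathbb C_p}}\def\fa{{\mathfrak a}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title[Newton strata and Harder-Narasimhan strata]{Intersections of Newton strata and Harder-Narasimhan strata in the $\Bp$-Grassmannian}
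\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a reductive group $G$ over a $p$-adic field, a basic element $b$ and a cocharacter $\mu$, the affine Schubert cell $\Gr_{G,\mu}$ has a Newton stratification and a Harder-Narasimhan stratification. For minuscule $\mu$, Viehmann determined the Newton strata that meet the open Harder-Narasimhan stratum, which is the weakly admissible locus. We determine for every $\mu$ and every pair of strata whether they meet, and we compute the dimension of the intersection. Both answers are explicit in terms of the root datum. We also find the generic Harder-Narasimhan vector on each Newton stratum, and decide which Newton strata are contained in the weakly admissible locus.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A modification of a semi-stable $G$-bundle on the Fargues-Fontaine curve has two polygons. The first is the Harder-Narasimhan polygon of the modified bundle. The second is obtained by testing only those parabolic reductions that come from the underlying isocrystal. At classical points the two agree, which is a form of the theorem that weakly admissible implies admissible. In general they differ. In this paper we determine which pairs of polygons occur, and the dimension of the locus where a given pair occurs.

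Let $F$ be a finite extension of $\Q_p$ with absolute Galois group $\Gamma$, and let $G$ be a connected reductive group over $F$. Let $b\in G(\breve F)$ be basic and let $\{\mu\}$ be a conjugacy class of cocharacters. Each geometric point $x$ of the affine Schubert cell $\Gr_{G,\mu}$ defines a modification $\E_{b,x}$ of the $G$-bundle $\E_b$. The Newton stratum $\Gr_{G,\mu,b}^{[b']}$ is the locus where $\E_{b,x}\cong\E_{b'}$. It is non-empty precisely for $[b']$ in a finite subset $B(G,\mu,b)$ of Kottwitz's set $B(G)$. We write $\nu(\E)$ for the Harder-Narasimhan vector of a $G$-bundle $\E$. The second polygon is the Harder-Narasimhan vector $v(x)$ of the modification, in the sense of Nguyen-Viehmann \cite{NV} and Shen \cite{Shen}; see Section \ref{sechn}. It satisfies $v(x)\leq\nu(\E_{b,x})$ and has the form $\nu(\E_{b''})$ for some $[b'']\in B(G,\mu,b)$. Its level sets $\Gr_{G,\mu,b}^{\HN=v}$ are the Harder-Narasimhan strata. The stratum with central $v$ is the weakly admissible locus.

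For minuscule $\mu$, Viehmann \cite[Thm.~1.3]{V} proved a conjecture of Chen \cite{Ch23}: the Newton stratum for $[b']$ meets the weakly admissible locus if and only if $[b']$ is Hodge-Newton indecomposable. Our main result extends this to all Harder-Narasimhan strata and all $\mu$, and adds a dimension formula.

To state it we need some notation. Passing to the adjoint group and twisting by a basic element identifies Schubert cells and parabolic reductions, hence both stratifications; compare \cite[3.2, 3.3]{V}. \emph{We therefore assume throughout that $G$ is quasi-split.} Let $T\subseteq B$ be a maximal torus and a Borel subgroup over $F$, let $W$ be the absolute Weyl group, and take $\mu\in X_*(T)$ dominant. Let $I$ be the set of $\Gamma$-orbits of simple roots, and for $i\in I$ let $\omega_i$ be the sum of the corresponding fundamental weights. A standard Levi subgroup $M$ corresponds to a subset $I_M\subseteq I$. We write $\rho_M$ for the half-sum of its positive roots, and $\rho=\rho_G$.

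Let $c=\mu-\kappa_G(b)\in\pi_1(G)_\Gamma$ and let $\Lambda_c$ be its preimage in $\Lambda=X_*(T)_\Gamma$. The linear forms $\omega_i$ identify $\Lambda_c$ with a coset of $\mathbb Z^I$ in $\Q^I$, which we order coordinatewise. For a rational cocharacter $\delta$ let $\fl\delta$ be the largest element of $\Lambda_c$ with $\omega_i(\fl\delta)\leq\omega_i(\delta)$ for all $i$, as in \cite{HV}.

\begin{definition}\label{defD}
Let $[b'],[b'']\in B(G,\mu,b)$, and put $\nu=\nu(\E_{b'})$ and $v=\nu(\E_{b''})$. Let $L$ be the centralizer of $\nu$ and $M$ that of $v$. We denote by $\D(\mu,\nu,v)$ the set of the following triples $(\lambda,w,n)$.
\begin{enumerate}
\item $\lambda\in X_*(T)$ is an $M$-dominant weight of the irreducible representation $V_\mu$ of the dual group, with $\omega_i(\lambda)=\omega_i(v)$ for all $i\notin I_M$. We let $\lambda^-$ be the largest element of $\Lambda_c$ such that for each $i\in I$ we have $\omega_i(\lambda^-)<\omega_i(\lambda)$ or $\omega_i(\lambda^-)\leq\omega_i(v)$.
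\item $w\in W^\Gamma$ is the shortest element of $W_MwW_L$. We put $K=M\cap{}^wL$, and let $\Psi_w$ be the set of absolute roots $\alpha$ outside $K$ with $\langle\alpha,v\rangle\geq0\geq\langle\alpha,w\nu\rangle$.
\item $n=(n_\alpha)_{\alpha\in\Psi_w}$ is a family of non-negative integers with
$$w\fl\nu-\lambda^-=\sum_{\alpha\in\Psi_w}n_\alpha\alpha^\vee\quad\text{in }\pi_1(K)_\Gamma.$$
\end{enumerate}
\end{definition}

This set is finite. Indeed, via an invariant scalar product, $v-w\nu$ defines a linear form on $\pi_1(K)_\Gamma$ that is positive on $\alpha^\vee$ for all $\alpha\in\Psi_w$.

\begin{thm}\label{thmmain}
The intersection $\Gr_{G,\mu,b}^{[b']}\cap\Gr_{G,\mu,b}^{\HN=v}$ is non-empty if and only if $\D(\mu,\nu,v)\neq\emptyset$. In this case it has a point over $\Cp$, and its dimension is the maximum of
$$\langle\rho,\mu-\fl\nu+\lambda-\lambda^-\rangle+\sum_\alpha n_\alpha+\Big\langle\rho_K,\;w\fl\nu+\lambda^-+\sum_\alpha n_\alpha\alpha^\vee\Big\rangle$$
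over all $(\lambda,w,n)\in\D(\mu,\nu,v)$. For both assertions it suffices to use those $\lambda$ that are maximal among the weights of $V_\mu$ for the dominance order of $M$.
\end{thm}

The set $\D(\mu,\nu,v)$ and the displayed number increase with $\mu$, so the same result holds for the closed Schubert variety $\Gr_{G,\leq\mu}$. If $v$ is central, then $w=1$ and we may take $\lambda=\mu$. The criterion then says that $\omega_i(\nu)<\omega_i(\mu)$ for all $i\notin I_L$, which is the definition of Hodge-Newton indecomposability. For general $v$ several $w$ contribute, and the Harder-Narasimhan vectors occurring on a Newton stratum need not form an interval; see Example \ref{exgl3}. For $G=\GL_{n,\Q_p}$, $b=1$ and $\mu=(1^d,0^{n-d})$, the vectors $\nu$ and $v$ are the Newton polygon and the renormalized Harder-Narasimhan polygon \cite{Far19} of a $p$-divisible group, so the theorem lists the possible pairs of these polygons.

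On the way we determine the generic value of $v(x)$ on each Newton stratum. Let $\av_M$ denote the projection to the $\Gamma$-invariant rational cocharacters of the center of $M$.

\begin{thm}\label{thmgen}
Let $[b']\in B(G,\mu,b)$ and $\nu=\nu(\E_{b'})$. Let $M_0$ be the standard Levi subgroup with $I_{M_0}=\{i\mid\omega_i(\nu)<\omega_i(\mu)\}$, and let $v_0=\av_{M_0}(\nu)$. Then $v(x)\geq v_0$ on $\Gr_{G,\mu,b}^{[b']}$, with equality on a dense open subset. The vector $v_0$ is central if and only if $[b']$ is Hodge-Newton indecomposable.
\end{thm}

Several comparisons between the two stratifications were known before. Chen, Fargues and Shen \cite{CFS} determined for minuscule $\mu$ when the two open strata coincide. This was extended to all $\mu$ in \cite{Shen}, and to non-basic $b$ in \cite{Ch23} and \cite{Wu}. Nguyen and Viehmann \cite{NV} determined the non-empty Harder-Narasimhan strata. They also showed that the Hodge-Newton decomposition coarsens the Harder-Narasimhan reduction, which is essentially the inequality in Theorem \ref{thmgen}. For minuscule $\mu$, the dimensions of the Harder-Narasimhan strata are studied in \cite{Far19}, \cite{NV} and \cite{CT2}.

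The closest work besides \cite{V} is that of Chen and Tong \cite{CT1}, again for minuscule $\mu$. They classify the cases where the Newton stratification refines the other one. They also reduce the question whether a given Newton stratum is contained in the weakly admissible locus to an extension problem for bundles, which they solve recursively for $\GL_n$; see also \cite{Hong}. Corollary \ref{corcont} answers this question without recursion, for all $G$ and $\mu$.

To prove Theorem \ref{thmmain} we fix the modified bundle $\E_{b'}$ and regard the Harder-Narasimhan reduction of a modification as a reduction of this bundle. Theorem \ref{thmgen}, applied to $M$, identifies the reductions that occur by a bound on their Levi bundle. We then compare such a reduction with the canonical reduction of $\E_{b'}$. The two have a generic relative position $w$, from which they degenerate at finitely many points of the curve. The local contribution of each of these points is computed by the Gindikin-Karpelevich formula. The integers $n_\alpha$ record the degenerations together with the degrees of the induced reductions of the two Levi bundles. We use the theorem on opposite reductions \cite[Thm.~1.2]{V}, but not \cite[Thm.~1.3]{V}.

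Some ideas are borrowed from other settings. Generic relative positions of parabolic reductions are used in \cite{Schi}, and a geometric reading of the Gindikin-Karpelevich formula is given in \cite{BFK}. The generic classical points in the proof of Theorem \ref{thmgen} are modelled on \cite{FR}, \cite{Ch14} and \cite{GLX}. As in \cite{V}, the element $b$ is basic. We do not treat the stratification for non-basic $b$ defined in \cite{CT2}; see Remark \ref{remnonbasic}.

\section{Background}

\subsection{Notation}
Roots are absolute roots, and $\Phi^+$ is the set of positive ones. Let $\bar B$ be the Borel subgroup opposite to $B$, and let $U,\bar U$ be the unipotent radicals of $B,\bar B$. For $i\in I$ we choose a simple root $\alpha_i$ in the orbit $i$, and let $P_i$ be the standard parabolic subgroup whose Levi factor corresponds to $I\setminus\{i\}$. We write $w_M$ for the longest element of $W_M$.

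Let $\fa=X_*(T)_\Q^\Gamma=\Lambda_\Q$. We use the same symbol for a cocharacter and for its images in $\Lambda$, $\fa$ and $\pi_1(M)_\Gamma$. The map $\av_M$ and the forms $\omega_i$ with $i\notin I_M$ factor through $\pi_1(M)_\Gamma$. On $X_*(T)$ and on $\fa$ we write $\delta\leq_M\delta'$ if $\delta'-\delta$ is a non-negative linear combination of positive coroots of $M$. We omit the index for $M=G$. A \emph{break} of a dominant $\delta\in\fa$ is an $i$ with $\langle\alpha_i,\delta\rangle>0$.

The inverse of a Cartan matrix has non-negative entries and positive diagonal. Hence $\omega_i(\delta)\geq0$ for dominant $\delta$, with strict inequality at the breaks, and $\av_M(\delta)$ is dominant.

\begin{lemma}\label{lemconvex}
Let $v\in\fa$ be central in $M$, and let $\delta\in\fa$ be dominant with $\av_G(\delta)=\av_G(v)$. If $\omega_i(v)\leq\omega_i(\delta)$ for all $i\notin I_M$, then $v\leq\delta$.
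\end{lemma}
\begin{proof}
Write $\delta-v=\sum_ia_i\alpha_i^\vee$. Then $\sum_{i\in I_M}a_i\alpha_i^\vee=\delta-v-\sum_{i\notin I_M}a_i\alpha_i^\vee$ is $M$-dominant, so its coefficients are non-negative.
\end{proof}

\subsection{Bundles and the $\Bp$-Grassmannian}
By $C$ we denote a complete algebraically closed non-archimedean extension of $\Cp$. Extensions of $C$ are always of the same kind. Let $X$ be the schematic Fargues-Fontaine curve for $C^\flat$, with its point $\infty$. The completed local ring at any closed point is the ring $\Bp$ of an untilt of $C^\flat$, and we use the same notation at all closed points. We tacitly equip this ring with an $F$-embedding of the splitting field of $T$. This is a finite choice, which affects neither dimensions nor classes in $\Lambda$.

Let $\xi$ be a uniformizer of $\Bp$, let $\xi^\gamma=\gamma(\xi)$ for $\gamma\in X_*(T)$, and let $e$ be the base point of $\Gr_G(C)=G(\Bd)/G(\Bp)$. With the sign conventions of \cite{V},
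$$\Gr_{G,\mu}=G(\Bp)\xi^{-\mu}e,\qquad\Gr_{G,-\mu}=G(\Bp)\xi^{\mu}e,\qquad S_\gamma=U(\Bd)\xi^\gamma e.$$
For a parabolic subgroup $P$ with Levi factor $M$, the Iwasawa decomposition gives a map $\pr_M:\Gr_G(C)\to\Gr_M(C)$. For a $P$-bundle $\cP$ we call $\cP^M=\cP\times^PM$ its \emph{Levi bundle}, and put $\deg\cP=c_1(\cP^M)\in\pi_1(M)_\Gamma$. We use the following facts.

\begin{enumerate}
\item[(B1)] $G$-bundles on $X$ are classified by the pair $(c_1,\nu)$, independently of $C$. The semi-stable ones are in bijection with $\pi_1(G)_\Gamma$ via $c_1$. We have $c_1(\E_{b'})=-\kappa_G(b')$ and $\nu(\E_{b'})=-w_G\nu_{b'}$ \cite{Far20}. In families, $c_1$ is locally constant and the conditions $\nu\leq\delta$ are open \cite[III.2]{FS}.
\item[(B2)] A $G$-bundle $\E$ has a unique reduction $\cP$ to a standard parabolic subgroup such that $\cP^M$ is semi-stable and $\av_M(\deg\cP)$ is dominant with centralizer $M$. This is the canonical reduction, and $\av_M(\deg\cP)=\nu(\E)$. Every reduction $\cP$ to $P_i$ satisfies $\omega_i(\deg\cP)\leq\omega_i(\nu(\E))$ \cite{Far20}.
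\item[(B3)] Let $\cP$ be a reduction of $\E$ to $P$, trivialized at a closed point, and let $\E_x$ be the modification there by $x\in\Gr_G$. Then $\cP$ induces a reduction $\cP_x$ of $\E_x$, whose Levi bundle is the modification of $\cP^M$ by $\pr_M(x)$. If $P$ is standard and $x\in S_\gamma$, then $\deg\cP_x=\deg\cP-\gamma$ \cite[3.3]{V}.
\item[(B4)] Vector bundles with non-negative slopes have vanishing $H^1$ \cite{FF}. Hence so do unipotent group schemes on $X$ that are iterated extensions of such bundles.
\item[(B5)] Let $\F$ be semi-stable and $c_1(\E)=c_1(\F)+\mu$. Then $\E\cong\F_x$ for some geometric point $x$ of $\Gr_{G,\mu}$ if and only if $\omega_i(\nu(\E))\leq\omega_i(\mu)$ for all $i$ \cite[Cor.~5.4]{V}. For $\F=\E_b$ these conditions define $B(G,\mu,b)$.
\item[(B6)] Let $\mathcal M$ be a semi-stable $M$-bundle such that $\nu(\mathcal M)$ pairs negatively with all roots of the unipotent radical of $P$. Then there is a $P$-bundle with Levi bundle $\mathcal M$ whose associated $G$-bundle is semi-stable. This is a special case of \cite[Thm.~1.2]{V}; for $\GL_n$ see \cite{BFH}.
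\end{enumerate}

\subsection{The Harder-Narasimhan reduction of a modification}\label{sechn}
Let $\F\dashrightarrow\E$ be a modification at $\infty$ with $\F$ semi-stable. We call a reduction $\cP$ of $\E$ to a standard parabolic subgroup \emph{flat} if the corresponding reduction $\cP'$ of $\F$ satisfies $\omega_i(\deg\cP')=0$ for all $i\notin I_M$. In this case the Levi bundle of $\cP'$ is semi-stable by (B2), and $\cP'$ is split by (B4). Thus for $\F=\E_b$ the flat reductions are those induced by reductions of $b$. The modification is \emph{weakly admissible} if $\omega_i(\deg\cP)\leq0$ for all $i$ and all flat reductions $\cP$ to $P_i$.

\begin{thm}[{\cite[\S\S3--4]{NV}, based on \cite{CPI}; see also \cite{Shen}, \cite{CT2}}]\label{thmhn}
There is a unique flat reduction $\cP$ such that the induced modification of Levi bundles is weakly admissible and $v=\av_M(\deg\cP)$ is dominant with centralizer $M$. Every flat reduction $\cQ$ to $P_i$ satisfies $\omega_i(\deg\cQ)\leq\omega_i(v)$. In families, the conditions $v\leq\delta$ are open.
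\end{thm}

We call $\cP$ the Harder-Narasimhan reduction and $v$ the Harder-Narasimhan vector of the modification. For $\E_b\dashrightarrow\E_{b,x}$ this vector is $v(x)$.

\subsection{Dimensions}
We compute dimensions through residue fields, as in \cite[4.2]{CS} and \cite{BFH}. This only requires geometric points.

A \emph{space} over $C$ is a functor $S$ from extensions of $C$ to sets, with injective transition maps, such that each $s\in S(C')$ is defined over a smallest extension $C(s)\subseteq C'$. Let $d(s/C)$ be the transcendence degree of the residue field of $C(s)$ over that of $C$. We put $\dim S=\sup_sd(s/C)$, with $\dim\emptyset=-\infty$. A \emph{subspace} is a subfunctor defined by a condition that is insensitive to field extension. The dimension of a union of subspaces is the supremum of their dimensions.

Every diamond over $C$ defines a space: lift $s$ to a perfectoid quasi-pro-\'etale cover and take the completed algebraic closure of the residue field of the lift. Our strata are subsets of the proper spatial diamond $\Gr_{G,\leq\mu}$ that are stable under specialization and generalization, and for such subsets $\dim$ is the Krull dimension. Indeed, the specializations of a rank one point $s$ come from the valuation rings of the residue field of $C(s)$ over that of $C$, and the longest chain of these has length $d(s/C)$.

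\begin{lemma}\label{lemfib}
Let $f:S\to S'$ be a map of functors such that $S'$ and all fibers, over all extensions of $C$, are spaces. Then $S$ is a space. If all fibers have dimension at most $a$, then $\dim S\leq\dim S'+a$. If all have dimension $a$, then equality holds.
\end{lemma}
\begin{proof}
The smallest field of definition of $s$ is its smallest field of definition as a point of the fiber over $C(f(s))$. Hence $d(s/C)=d(f(s)/C)+d(s/C(f(s)))$.
\end{proof}

We use this lemma without further mention. Call a diamond over $C$ \emph{pure} of dimension $a$ if each non-empty open subset has a $C$-point and has dimension $a$.

\begin{lemma}\label{lempure}
The following are pure, as are finite products of them, taken at arbitrary closed points of $X$.
\begin{enumerate}
\item $\Bp/\xi^m$, of dimension $m$.
\item $V(\Bp)/\xi^\tau V(\Bp)\xi^{-\tau}$, of dimension $\langle2\rho_V,\tau\rangle$. Here $V\subseteq U$ is a subgroup normalized by $T$, the sum of its roots is $2\rho_V$, and $\tau\in X_*(T)$ is non-negative on these roots.
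\item $\Gr_{G,-\mu}$, of dimension $\langle2\rho,\mu\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
A non-empty open subset of $\mathbb A^1$ contains a disc, so $\mathbb A^1$ is pure of dimension $1$. A product of spaces as in (1) is an iterated $\mathbb A^1$-torsor. Each projection is cohomologically smooth, hence open \cite[Prop.~23.11]{Sch}, and induction applies. For large $m$, the space in (2) is the quotient of $V(\Bp/\xi^m)$ by a subgroup. In root coordinates both groups are products of spaces as in (1), which gives (2). Finally, $\Gr_{G,-\mu}$ is covered by the $W$-translates of $U(\Bp)\xi^\mu e$, which is as in (2). The same arguments apply to products.
\end{proof}

If $\V$ is a vector bundle of rank $r$ with non-negative slopes, then $\dim H^0(X,\V)=\deg\V$. Indeed, choose an injection $\mathcal O^r\to\V$. Then $H^0(X,\V)\to H^0(X,\V/\mathcal O^r)$ is surjective with fibers $F^r$, and (1) applies to the target. In particular, the space $(H^0(X,\mathcal O(1))\setminus0)/F^\times$ of closed points of $X$ has dimension $1$. The description of automorphism groups in \cite[III.5.1]{FS} also gives
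\begin{equation}\label{eqaut}
\dim\Aut(\E)=\langle2\rho,\nu(\E)\rangle.
\end{equation}

\section{Semi-infinite cells}\label{secloc}

In this section we compute two local dimensions. We transfer both from equal characteristic, using folded galleries as in \cite[\S6]{GHKR} and \cite[\S7]{PRS}.

\begin{lemma}\label{lemgal}
Let $\I\subseteq G(\Bp)$ be the preimage of a Borel subgroup containing $T$, and let $\lambda,\gamma\in X_*(T)$. The number of points of the analog of $\I\xi^\lambda e\cap S_\gamma$ for the split form of $G$ over $\mathbb F_q(\!(\xi)\!)$ is a polynomial in $q$. Its degree is $\dim(\I\xi^\lambda e\cap S_\gamma)$. If it is non-zero, then this intersection has a $C$-point.
\end{lemma}
\begin{proof}
Let $s_1\cdots s_l\pi$ be a reduced expression of the shortest element of $\xi^\lambda W$ in the extended affine Weyl group, with $\pi$ of length zero. The points of $\I\xi^\lambda e$ correspond to the chains $\I=g_0\I,g_1\I,\dots,g_l\I$ with $g_{k-1}^{-1}g_k\in\I s_k\I$, via $g_l\pi e$. Let $r(g)$ be the element of the extended affine Weyl group with $g\in U(\Bd)r(g)\I$.

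Given $g_{k-1}$, the possible $g_k\I$ form an affine line. The function $r$ takes the value $r(g_{k-1})s_k$ either on the whole line, or at exactly one point, and then it equals $r(g_{k-1})$ elsewhere. Which case occurs depends only on $r(g_{k-1})$ and $s_k$. Fixing the sequence $(r(g_k))_k$ therefore divides the intersection into finitely many pieces. Each is an iterated fibration with $a$ fibers $\mathbb A^1$, with $a'$ fibers $\mathbb G_m$, and with points as the other fibers. Such a piece has a $C$-point and has dimension $a+a'$. Over $\mathbb F_q(\!(\xi)\!)$ the same pieces occur, with $q^a(q-1)^{a'}$ points.
\end{proof}

\begin{lemma}\label{lembdd}
Let $j\in\bar U(\Bd)$ with $je\in S_\gamma$. Then the pole orders of the coordinates of $j$ are bounded in terms of $\gamma$, and $j\in\bar U(\Bp)$ if $\gamma=0$. The same holds over $\mathbb F_q(\!(\xi)\!)$, uniformly in $q$.
\end{lemma}
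\begin{proof}
Let $f$ be a highest weight vector in the Weyl module of highest weight $2\rho$. Then $\xi^{\langle2\rho,\gamma\rangle}j^{-1}f$ is integral. The map $j\mapsto j^{-1}f$ is a closed immersion of $\bar U$ over $\mathbb Z$, and the assertions follow.
\end{proof}

Let $w\in W^\Gamma$, and let $K$ be a standard Levi subgroup such that ${}^{w^{-1}}K$ is standard and $K\cap B=K\cap{}^wB$. Let $P_1'\supseteq B$ and $P_2'\supseteq{}^wB$ be the parabolic subgroups with Levi factor $K$. Let $N_1,N_2$ be their unipotent radicals and $\pr_1,\pr_2$ the associated projections to $\Gr_K$. We put
$$V=N_1\cap N_2,\qquad J=\bar U\cap{}^wU,\qquad\Phi_w=\Phi^+\cap-w\Phi^+.$$
Then $N_2=VJ$, and the roots of $J$ are the elements of $-\Phi_w$. Let $\Sigma_w\subseteq X_*(T)$ be the monoid generated by the $\alpha^\vee$ with $\alpha\in\Phi_w$. Since $\Phi_w$ consists of the roots of $N_1$ that are not roots of $N_2$, it is stable under $W_K$, and so is $\Sigma_w$.

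Let $\tau$ be a cocharacter of the split center of $K$ that is positive on the roots of $N_2$. By \emph{large} $\tau$ we mean a large multiple of a fixed one. For a subgroup $N'\subseteq N_2$ normalized by $T$ we write $N'^\tau=\xi^{-\tau}N'(\Bp)\xi^\tau$, which contains $N'(\Bp)$. Let $\Omega=N_2^\tau e$.

\begin{prop}\label{proploc}
Let $\gamma\in X_*(T)$.
\begin{enumerate}
\item $\Gr_{G,-\mu}\cap S_\gamma$ is empty unless $\gamma$ is a weight of $V_\mu$. If $\gamma$ is a weight, then it has a $C$-point and has dimension $\langle\rho,\mu+\gamma\rangle$.
\item $\Omega\cap S_\gamma$ is empty unless $\gamma\in\Sigma_w$. If $\gamma\in\Sigma_w$ and $\tau$ is large in terms of $\gamma$, then it has a $C$-point and has dimension $\langle2\rho_V,\tau\rangle+\langle\rho,\gamma\rangle$.
\end{enumerate}
\end{prop}
\begin{proof}
The Schubert cell is a finite union of Iwahori orbits. So (1) follows from Lemma \ref{lemgal} and the same statement in equal characteristic, \cite[Thm.~3.2]{MV} and \cite[5.4]{GHKR}.

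Since $\tau$ is central in $K$ and dominant for ${}^wB$, the translate $\xi^\tau\Omega$ is the orbit of $\xi^\tau e$ under the Iwahori subgroup for ${}^wB$. Thus in (2) we may also count points over $\mathbb F_q(\!(\xi)\!)$. We have $N_2^\tau=V^\tau J^\tau$ and $V\subseteq U$. If integral points have volume $1$, the number of points is therefore
$$q^{\langle2\rho_V,\tau\rangle}\,{\rm vol}\{j\in J^\tau\mid je\in S_\gamma\}.$$
By Lemma \ref{lembdd} the restriction to $J^\tau$ is vacuous for large $\tau$. The Gindikin-Karpelevich formula \cite[Thm.~3.1]{Cas} is the identity of formal series
$$\sum_\gamma{\rm vol}\{j\in J(\mathbb F_q(\!(\xi)\!))\mid je\in S_\gamma\}\,q^{-\langle\rho,\gamma\rangle}t^\gamma=\prod_{\alpha\in\Phi_w}\frac{1-q^{-1}t^{\alpha^\vee}}{1-t^{\alpha^\vee}}.$$
The coefficient of $t^\gamma$ on the right vanishes for $\gamma\notin\Sigma_w$. For $\gamma\in\Sigma_w$ it has a positive limit as $q\to\infty$. This proves (2).
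\end{proof}

The first part of the next corollary is the analog of \cite[5.4]{GHKR}.

\begin{cor}\label{corfib}
\begin{enumerate}
\item Let $P$ be a standard parabolic subgroup with Levi factor $M$, and let $\lambda$ be $M$-dominant. The fibers of $\pr_M:\Gr_{G,-\mu}\to\Gr_M$ over $\Gr_{M,-\lambda}$ are empty unless $\lambda$ is a weight of $V_\mu$. Their dimension is at most $\langle\rho,\mu+\lambda\rangle-\langle2\rho_M,\lambda\rangle$.
\item Let $\gamma$ be $K$-dominant and $\tau$ large. The fibers of $\pr_1:\Omega\to\Gr_K$ over $\Gr_{K,-\gamma}$ are empty unless $\gamma\in\Sigma_w$. Their dimension is at most $\langle2\rho_V,\tau\rangle+\langle\rho,\gamma\rangle-\langle2\rho_K,\gamma\rangle$.
\end{enumerate}
If $\lambda$ is a $\leq_M$-maximal weight, resp.~$\gamma$ is $\leq_K$-maximal in $\Sigma_w$, then equality holds and the fibers have rational points.
\end{cor}
\begin{proof}
By $M(\Bp)$-equivariance it suffices in (1) to consider the fiber over $\xi^{w_M\lambda}e$. It lies in $\Gr_{G,-\mu}\cap S_{w_M\lambda}$, and $w_M\rho=\rho-2\rho_M$. So Proposition \ref{proploc} gives the first two assertions.

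Let $\lambda$ be maximal and $y\in\Gr_{G,-\mu}\cap S_{w_M\lambda}$. Then $\pr_M(y)\in\Gr_{M,-\lambda'}$ for an $M$-dominant weight $\lambda'$ of $V_\mu$. Since $\pr_M(y)$ lies in the semi-infinite cell of $M$ for $w_M\lambda$, we have $\lambda\leq_M\lambda'$, hence $\lambda=\lambda'$. This cell meets $\Gr_{M,-\lambda}$ only in $\xi^{w_M\lambda}e$; compare \cite[\S3]{MV}. Thus the fiber equals $\Gr_{G,-\mu}\cap S_{w_M\lambda}$. The proof of (2) is the same, since $\Omega$ is stable under $K(\Bp)$ and $\Sigma_w$ under $W_K$.
\end{proof}

\section{Classical points and the generic Harder-Narasimhan vector}

In this section we work over $\Cp$. Let $[b']\in B(G,\mu,b)$, let $\E=\E_{b'}$ and $\nu=\nu(\E)$. Let ${\rm Sht}$ be the moduli space of modifications $\E_b\dashrightarrow\E$ of type $\mu$. We have the period maps
\begin{equation}\label{eqperiod}
\Gr_{G,\mu,b}^{[b']}\xleftarrow{\ \pi_{\rm HT}\ }{\rm Sht}\xrightarrow{\ \pi_{\rm dR}\ }\Gr_{G,-\mu}.
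\end{equation}
The fibers of $\pi_{\rm HT}$ are torsors under $\Aut(\E)$. The map $\pi_{\rm dR}$ is a torsor under the locally profinite group $\Aut(\E_b)$ over the open locus of those $y$ for which $\E_y$ is semi-stable. In particular, it is an open map.

Let $E$ be a finite extension of $\breve F$. Its absolute Galois group $\Gamma_E$ acts on $X$ and fixes $\infty$. The bundle $\E$ is equivariant, and so is its canonical trivialization over $\Bp$.

\begin{lemma}\label{leminv}
A $\Gamma_E$-invariant reduction of $\E$ to a parabolic subgroup $P$ is given over $\Bp$ by a coset $hP$ with $h\in G(\breve F)$.
\end{lemma}
\begin{proof}
Let $\mathbb B$ be the ring of functions on the adic space whose quotient by Frobenius is the adic curve. The canonical trivialization comes from one over ${\rm Frac}\,\mathbb B\subseteq\Bd$. So the reduction defines an invariant point of $(G/P)({\rm Frac}\,\mathbb B)$, and it suffices to recall why $({\rm Frac}\,\mathbb B)^{\Gamma_E}=\breve F$. We have $\Bd^{\Gamma_E}=E$. Write $E=\breve F'$ with $F'/F$ finite. Then $E\otimes_{\breve F}\mathbb B$ is the ring $\mathbb B$ for $F'$, so it injects into $\Bp$. Hence $E\cap{\rm Frac}\,\mathbb B=\breve F$.
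\end{proof}

Let $E_0/\breve F$ be a finite extension splitting $T$. Its algebraic closure $\overline E_0$ embeds canonically into $\Bp$. We call $g\in G(\overline E_0)$ \emph{generic} if $hg\in U\bar B$ for all $h\in G(E_0)$.

\begin{lemma}\label{lemdense}
Every non-empty open subset $O\subseteq\Gr_{G,-\mu}$ contains a point $g\xi^\mu e$ with $g$ generic.
\end{lemma}
\begin{proof}
After translating by an element of $G(E_0)$, we may assume that $O$ meets $U(\Bp)\xi^\mu e$. Identify $U_{E_0}$ with $\mathbb A^N$. For large $m$, the preimage of $O$ in $(\Bp/\xi^m)^N$ is open and has a $\Cp$-point by Lemma \ref{lempure}. Its $\Cp$-points are open for the Banach topology, because a convergent sequence together with its limit is a family over the profinite set $\mathbb N\cup\{\infty\}$. By \cite{Col}, $\overline E_0$ is dense in $\Bp$. So the preimage contains a point $u\in E^N$ with $E/E_0$ finite.

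Let $f$ be a regular function on $G_{E_0}$ whose non-vanishing locus is $U\bar B$. The functions $u'\mapsto f(hu')$ on $U$, for $h\in G(E_0)$, are non-zero polynomials over $E_0$ of degree at most some fixed $a$. Choose $\zeta\in\overline E_0^N$ such that the monomials of degree at most $a$ in its coordinates are linearly independent over $E$. Then $u+p^k\zeta$ is generic for all $k$, and it lies in the preimage of $O$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgen}]
The vector $v_0$ is dominant, and $\omega_i(v_0)=\omega_i(\nu)=\omega_i(\mu)$ for $i\notin I_{M_0}$. We first show that its breaks are the breaks of $\nu$ outside $I_{M_0}$. For $i\notin I_{M_0}$ we have $\langle\alpha_i,v_0\rangle\geq\langle\alpha_i,\nu\rangle$. Suppose that the right hand side is zero. Then
$$0\leq\langle\alpha_i,\mu-\nu\rangle=\sum_{k\in I_{M_0}}\omega_k(\mu-\nu)\langle\alpha_i,\alpha_k^\vee\rangle,$$
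where all cocharacters are viewed in $\fa$. The coefficients are positive, so $\alpha_i$ is orthogonal to the coroots of $M_0$. Hence $\langle\alpha_i,v_0\rangle=0$. This proves the claim, and with it the last assertion of the theorem.

Let $x$ be in the Newton stratum and let $i$ be a break of $v_0$. The canonical reduction of $\E_{b,x}$ gives a reduction $\cP$ to $P_i$ with $\omega_i(\deg\cP)=\omega_i(\nu)=\omega_i(\mu)$. By (B3) and Proposition \ref{proploc}, the corresponding reduction $\cP'$ of $\E_b$ has degree $\deg\cP-\gamma$ for a weight $\gamma$ of $V_\mu$. Thus $\omega_i(\deg\cP')\geq0$. Since $\E_b$ is semi-stable, $\cP$ is flat, and so $\omega_i(v(x))\geq\omega_i(v_0)$. Lemma \ref{lemconvex} gives $v(x)\geq v_0$. The locus of equality is open by Theorem \ref{thmhn}.

Let $O$ be a non-empty open subset of the Newton stratum. By Lemma \ref{lemdense}, the open set $\pi_{\rm dR}(\pi_{\rm HT}^{-1}O)$ contains a point $y=g\xi^\mu e$ with $g$ generic. Let $E/E_0$ be finite with $g\in G(E)$. The Harder-Narasimhan vector $v$ of $\E_y\dashrightarrow\E$ equals $v(x)$ for some $x\in O$, and it remains to show that $v\leq v_0$.

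This modification is $\Gamma_E$-equivariant, so its Harder-Narasimhan reduction is invariant by uniqueness. For a break $i$ of $v$, let $\cP$ be the induced reduction of $\E$ to $P_i$. By Lemma \ref{leminv} it is given at $\infty$ by $hP_i$ with $h\in G(\breve F)$. As $h^{-1}g\in U\bar B$ and $\bar B(\Bp)$ fixes $\xi^\mu e$, we have $h^{-1}y\in S_\mu$. Flatness and (B3) give
$$0=\omega_i(\deg\cP_y)=\omega_i(v)-\omega_i(\mu).$$
But $\omega_i(v)\leq\omega_i(\nu)\leq\omega_i(\mu)$. Hence $i\notin I_{M_0}$ and $\omega_i(v)=\omega_i(v_0)$. By Lemma \ref{lemconvex}, $v\leq v_0$.
\end{proof}

\begin{cor}\label{corwa}
Let $\E$ be any $G$-bundle over $C$, trivialized at $\infty$, and let $\mu$ be dominant. Let $O_\mu(\E)\subseteq\Gr_{G,-\mu}$ be the locus of $y$ such that $\E_y$ is semi-stable and $\E_y\dashrightarrow\E$ is weakly admissible. Then $O_\mu(\E)$ is open. It is non-empty if and only if for each $i\in I$ we have $\omega_i(\nu(\E))<\omega_i(\mu)$ or $\omega_i(\nu(\E))=0$.
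\end{cor}
\begin{proof}
We may assume that $\E=\E_{b'}$ and $C=\Cp$. Let $b$ be basic with $c_1(\E_b)=c_1(\E)-\mu$. Either condition implies $[b']\in B(G,\mu,b)$ by (B5), so we assume this. The locus is the image under $\pi_{\rm dR}$ of the preimage of the weakly admissible locus, hence is open. By Theorem \ref{thmgen} it is non-empty if and only if $v_0$ is central, that is, $\omega_i(\nu)=0$ for all $i\notin I_{M_0}$.
\end{proof}

\section{Parabolic reductions with bounded Levi bundle}

We fix a $G$-bundle $\E$ over $C$ with $c_1(\E)=c$. Let $\nu=\nu(\E)$, and let $Q$ be the standard parabolic subgroup whose Levi factor is the centralizer $L$ of $\nu$. Since $\nu$ is the average of the degree of the canonical reduction, $\nu-\fl\nu$ lies in the rational span of the coroots of $L$.

Let $P$ be a standard parabolic subgroup with Levi factor $M$. Let $\delta\in\fa$ be $M$-dominant and such that $\delta-\fl\delta$ lies in the rational span of the coroots of $M$. The reductions of $\E$ to $P$ form a diamond \cite[IV.4]{FS}. We denote by $\R(\delta)$ the subspace of those $\cP$ with $\nu(\cP^M)\leq_M\delta$.

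\begin{lemma}\label{lemext}
Let $K\subseteq M$ be a standard Levi subgroup, let $P_K$ be the corresponding standard parabolic subgroup of $M$, and let $\theta\in\pi_1(K)_\Gamma$ map to $c$. The following are equivalent.
\begin{enumerate}
\item There is a $P_K$-bundle $\mathcal B$ of degree $\theta$ with $\nu(\mathcal B\times^{P_K}M)\leq_M\delta$.
\item There is such a bundle whose Levi bundle is semi-stable.
\item In $\pi_1(K)_\Gamma$, the element $\fl\delta-\theta$ is a sum of positive coroots of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the definition of $\fl\delta$, condition (3) means that $\omega_i(\theta)\leq\omega_i(\delta)$ for $i\notin I_K$, with equality for $i\notin I_M$. So (1) implies (3) by (B2), and (2) trivially implies (1).

We deduce (2) from (3) by descending induction on $K$. Let $\K$ be semi-stable with $c_1(\K)=\theta$. If $\av_K(\theta)$ is $M$-dominant, then $\K\times^KP_K$ is as required, by Lemma \ref{lemconvex} for $M$. Otherwise choose $i\in I_M$ with $\langle\alpha_i,\av_K(\theta)\rangle<0$, and let $I_{K'}=I_K\cup\{i\}$. By (B6), the semi-stable $K'$-bundle $\K'$ with $c_1(\K')=\theta$ has a reduction to $P_K\cap K'$ with Levi bundle $\K$. By induction there is a $P_{K'}$-bundle with Levi bundle $\K'$ that satisfies the bound. Since $P_{K'}/P_K=K'/(P_K\cap K')$, it has a reduction to $P_K$ with Levi bundle $\K$.
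\end{proof}

Let $\D(\delta)$ be the finite set of pairs $(w,n)$ as in (2) and (3) of Definition \ref{defD}, with $\fl\delta$ in place of $\lambda^-$. Here $v$ is any dominant vector with centralizer $M$. We put
$$d(w,n)=-\langle\rho,\fl\delta+\fl\nu\rangle+\sum_\alpha n_\alpha+\Big\langle\rho_K,\;w\fl\nu+\fl\delta+\sum_\alpha n_\alpha\alpha^\vee\Big\rangle.$$

\begin{thm}\label{thmred}
The space $\R(\delta)$ is non-empty if and only if $\D(\delta)\neq\emptyset$. In this case it has a $C$-point, and
$$\dim\R(\delta)=\langle2\rho,\nu\rangle+\max_{(w,n)\in\D(\delta)}d(w,n).$$
\end{thm}

\begin{proof}
Let $w\in W^\Gamma$ be shortest in $W_MwW_L$, and let $K=M\cap{}^wL$. Then $w$ sends the positive roots of $L$, and $w^{-1}$ those of $M$, to positive roots. Hence $K$ and $w$ are as in Section \ref{secloc}, and we use the notation introduced there. Comparing roots gives
$$P_1'\subseteq P,\qquad P_2'\subseteq{}^wQ,\qquad P\cap{}^wQ=KV,\qquad\Psi_w=\Psi_M\sqcup\Psi_L\sqcup\Phi_w.$$
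Here $\Psi_M$ is the set of negative roots of $M$ outside $K$, and $\Psi_L$ is the set of positive roots of ${}^wL$ outside $K$. Using a representative of $w$ in $G(F)$, we view the canonical reduction of $\E$ as a reduction $\cQ$ to ${}^wQ$. We proceed in five steps.

\medskip\noindent\emph{Step 1: Types.} A \emph{type} is a tuple $t=(w,\theta,\gamma_1,\dots,\gamma_r)$ with $w$ as above, $\theta\in\pi_1(K)_\Gamma$, $r\geq0$ and $\gamma_k\in\Sigma_w\setminus\{0\}$, which satisfies the following conditions in $\pi_1(K)_\Gamma$ for $\theta'=\theta-\sum_k\gamma_k$:
\begin{equation}\label{eqtype}
\theta'-\fl\delta\in\sum_{\alpha\in\Psi_M}\mathbb N\alpha^\vee,\qquad w\fl\nu-\theta\in\sum_{\alpha\in\Psi_L}\mathbb N\alpha^\vee.
\end{equation}
There are finitely many types, for the same reason that $\D(\delta)$ is finite. Types exist if and only if $\D(\delta)\neq\emptyset$. We put
$$D(t)=-\langle2\rho_V,\theta\rangle+\sum_k(1+\langle\rho,\gamma_k\rangle),$$
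and claim that $\max D(t)=\max d(w,n)$.

Let $\rho_1=\rho-\rho_K$ and $\rho_2=w\rho-\rho_K$, so that $2\rho_V=\rho_1+\rho_2$. Let $\ell(\gamma)=1+\langle\rho_K,\gamma\rangle$ and $d_w=-\langle\rho_1,\fl\delta\rangle-\langle\rho_2,w\fl\nu\rangle$. Then
\begin{align*}
d(w,n)&=d_w+\sum_\alpha n_\alpha\ell(\alpha^\vee),\\
D(t)&=d_w-\langle\rho_1,\theta'-\fl\delta\rangle+\langle\rho_2,w\fl\nu-\theta\rangle+\sum_k\ell(\gamma_k).
\end{align*}
For $\alpha\in\Psi_M$ we have $\ell(\alpha^\vee)\leq-\langle\rho_1,\alpha^\vee\rangle$, with equality if $-\alpha$ is simple. For $\alpha\in\Psi_L$ we have $\ell(\alpha^\vee)\leq\langle\rho_2,\alpha^\vee\rangle$, because $\rho_2-\rho_K=w_Kw\rho$ and $\alpha\in w_Kw\Phi^+$. Here equality holds if $\alpha$ is simple in $w_Kw\Phi^+$. As $w_K$ acts trivially on $\pi_1(K)_\Gamma$, the coroots for which equality holds generate the two monoids in \eqref{eqtype}.

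Given $(w,n)$, list each $\alpha^\vee$ with $\alpha\in\Phi_w$ exactly $n_\alpha$ times among the $\gamma_k$, and put $\theta=w\fl\nu-\sum_{\alpha\in\Psi_L}n_\alpha\alpha^\vee$. This gives a type with $D(t)\geq d(w,n)$. Conversely, given a type, write the elements in \eqref{eqtype} as sums of coroots for which equality holds, and write each $\gamma_k$ as a sum of coroots from $\Phi_w$. Since $\ell(\gamma+\gamma')<\ell(\gamma)+\ell(\gamma')$, this gives a pair with $d(w,n)\geq D(t)$. The claim follows.

If $t$ maximizes $D$, then each $\gamma_k$ is $\leq_K$-maximal in $\Sigma_w$, and in particular $K$-dominant. Otherwise we could increase $\langle\rho,\gamma_k\rangle$ without changing the class of $\gamma_k$ in $\pi_1(K)$.

\medskip\noindent\emph{Step 2: The type of a reduction.} Let $\cP$ be a point of $\R(\delta)$ over some extension of $C$. The relative position of $\cP$ and the canonical reduction at the generic point of $X$ is a double coset in $W_M\backslash W/W_L$. It is $\Gamma$-stable, because $F$ is algebraically closed in the function field of $X$. Let $w\in W^\Gamma$ be its shortest element.

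At the generic point, $\cP\cap\cQ$ is a reduction $\mathcal H$ of $\E$ to $KV$. The induced reductions to $P_1'$ and $P_2'$ extend to reductions $\cP_1$ of $\cP$ and $\cP_2$ of $\cQ$ over $X$. Their Levi bundles $\K'=\cP_1^K$ and $\K=\cP_2^K$ are identified at the generic point. Thus $\K'$ is a modification of $\K$ at distinct closed points $z_1,\dots,z_r$, by points of $\Gr_{K,-\gamma_k}$ with $K$-dominant $\gamma_k\neq0$. Let $\theta=c_1(\K)$, so that $c_1(\K')=\theta'$.

Since $V$ is unipotent, we can choose a generic splitting $\mathcal H\cong\K\times^KKV$. It presents $\E$ as a modification of $\K\times^KG$ by points $x_z\in\Gr_G$, almost all equal to $e$, where $z$ runs through the closed points of $X$. By (B3) we have $\pr_2(x_z)=e$, so we can write
\begin{equation}\label{eqxz}
x_z=u_zj_ze\quad\text{with }u_z\in V(\Bd),\ j_z\in J(\Bd),
\end{equation}
with almost all $u_z$ and $j_z$ trivial. The points $\pr_1(x_z)=\pr_1(j_ze)$ describe $\K'$. By Corollary \ref{corfib}(2), $\gamma_k\in\Sigma_w$. Lemma \ref{lemext} for $(M,\delta)$, and its $w$-conjugate for $(L,\nu)$, give \eqref{eqtype}. So $(w,\theta,\gamma_1,\dots,\gamma_r)$ is a type. In particular, $\R(\delta)\neq\emptyset$ implies $\D(\delta)\neq\emptyset$.

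\medskip\noindent\emph{Step 3: Charts.} Fix a type $t$ with $K$-dominant $\gamma_k$, a $K$-bundle $\K$ over $C$ with $c_1(\K)=\theta$, and a closed point $z_0$ of the curve over $C$. Let $\R'\subseteq\R(\delta)$ be the subspace of reductions for which Step 2 yields $t$, a bundle isomorphic to $\K$, and points $z_k\neq z_0$. These subspaces cover $\R(\delta)$.

We choose $\tau$ large in terms of $t$ and $\K$, and put
$$\Omega_0=V^\tau e,\qquad\Omega_k=\Omega\cap\pr_1^{-1}(\Gr_{K,-\gamma_k})\quad(1\leq k\leq r).$$
These sets are stable under $V^\tau K(\Bp)$. They therefore define sets of modifications of $\K\times^KG$ at any closed point, independently of the trivialization of $\K$ there. Let $Y$ be the space of tuples $y=(z_1,\dots,z_r,x_0,\dots,x_r)$, where $z_0,\dots,z_r$ are distinct closed points and $x_k\in\Omega_k$ is a modification at $z_k$. By Lemma \ref{lempure} and Corollary \ref{corfib}(2),
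\begin{equation}\label{eqdimY}
\dim Y\leq(r+1)\langle2\rho_V,\tau\rangle+\sum_k(1+\langle\rho,\gamma_k\rangle).
\end{equation}
The modified bundle $\mathcal G_y$ inherits reductions $\cP(y)$ to $P$ and $\cQ(y)$ to ${}^wQ$ from $\K$. We call $y$ \emph{good} if $\nu(\cP(y)^M)\leq_M\delta$ and the Levi bundle of $\cQ(y)$ is semi-stable. By \eqref{eqtype}, $\cQ(y)$ has degree $w\fl\nu$. So for good $y$ we have $\mathcal G_y\cong\E$, and every isomorphism takes $\cQ(y)$ to $\cQ$. Let $\tilde Y$ be the space of good $y$ together with an isomorphism $\iota:\mathcal G_y\to\E$. We obtain a map
$$f:\tilde Y\to\R',\qquad(y,\iota)\mapsto\iota(\cP(y)).$$

Given $z_0,\dots,z_r$, let $\V$ be the twist of the group $V$ by the modification of $\K$ by $\xi^{-\tau}$ at all these points. Its sections over the completed local rings form the group $V^\tau$ at the $z_k$, and $V(\Bp)$ elsewhere. For large $\tau$ it is an iterated extension of vector bundles with positive slopes. Hence $H^1(X,\V)$ is trivial, and the exponential map shows that
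$$\dim H^0(X,\V)=\deg{\rm Lie}\,\V=\langle2\rho_V,\theta+(r+1)\tau\rangle.$$

The map $f$ is surjective on points over every extension of $C$. Indeed, consider \eqref{eqxz} for a point of $\R'$. By Lemma \ref{lembdd}, $j_z\in J(\Bp)$ for $z\notin\{z_1,\dots,z_r\}$. Moreover $j_{z_k}e$ lies in one of finitely many semi-infinite cells determined by $\gamma_k$, so $j_{z_k}\in J^\tau$ for large $\tau$. Since $H^1(X,\V)$ is trivial, we can change the generic splitting so that every $u_z$ is a section of $\V$ at $z$. Then $x_{z_k}\in\Omega_k$ for $0\leq k\leq r$, and $x_z=e$ elsewhere. This is a preimage.

Next we compute the fibers. By Step 2, a point of $\R'$ determines $z_1,\dots,z_r$ up to finitely many choices. Two preimages with the same $z_k$ differ by an automorphism $h$ of $\K\times^KG$ over $X\setminus\{z_0,\dots,z_r\}$ that preserves both reductions and satisfies $hx_k\in\Omega_k$ for all $k$. Conversely, every such $h$ gives a preimage. Write $h=ug$ with $u$ in the twist of $V$ and $g$ in that of $K$. Since $\pr_2(hx_k)=ge$, the condition at $z_k$ forces $g$ to be integral there, and it is then equivalent to $u\in V^\tau$. So each fiber of $f$ is a finite union of copies of $\Aut(\K)\times H^0(X,\V)$. With \eqref{eqaut} we obtain
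\begin{equation}\label{eqdimR}
\dim\R'=\dim Y^{\rm good}+\langle2\rho,\nu\rangle-\dim\Aut(\K)-\langle2\rho_V,\theta+(r+1)\tau\rangle.
\end{equation}

\medskip\noindent\emph{Step 4: The upper bound.} By \eqref{eqdimY} and \eqref{eqdimR} we have $\dim\R'\leq\langle2\rho,\nu\rangle+D(t)$. Together with Step 1, this bounds $\dim\R(\delta)$ by the asserted value.

\medskip\noindent\emph{Step 5: Existence and the lower bound.} Assume that $\D(\delta)\neq\emptyset$. Let $t$ maximize $D$, and let $\K$ be semi-stable, so that $\dim\Aut(\K)=0$. By \eqref{eqdimR} it suffices to show that $Y^{\rm good}$ has a $C$-point and attains the bound \eqref{eqdimY}. We choose the coordinates of $y$ successively, each over an arbitrary extension of $C$.

The points $z_1,\dots,z_r$ are arbitrary and contribute $r$ to the dimension. The tuples in $\prod_k\Gr_{K,-\gamma_k}$ that modify $\K$ into a semi-stable bundle $\K'$ form an open subset. It is non-empty, by (B5) applied at one point after the other. The $\gamma_k$ are maximal by Step 1. So by Lemma \ref{lempure} and Corollary \ref{corfib}(2), the tuples $(x_1,\dots,x_r)$ over this open subset form a space with a rational point, of dimension $r\langle2\rho_V,\tau\rangle+\sum_k\langle\rho,\gamma_k\rangle$.

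Fix such a tuple. The $x_0\in\Omega_0$ for which $y$ is good form an open subset by (B1), and $\Omega_0$ is pure of dimension $\langle2\rho_V,\tau\rangle$. It therefore remains to find one good $x_0$.

The groups $V_1=V\cap M$ and $V_2=V\cap{}^wL$ are the unipotent radicals of $P_1'\cap M$ and $P_2'\cap{}^wL$. For $x_0=e$, the Levi bundle of $\cP(y)$ has a reduction $\mathcal B_1$ to $KV_1$ with Levi bundle $\K'$. Likewise, that of $\cQ(y)$ has a reduction $\mathcal B_2$ to $KV_2$ with Levi bundle $\K$. The group $V_2$ maps trivially to the Levi quotient of $P$, and $V_1$ to that of ${}^wQ$. Hence taking $x_0=u_1u_2e$ with $u_1\in V_1^\tau$ and $u_2\in V_2^\tau$ modifies $\mathcal B_1$ by $u_1$ and $\mathcal B_2$ by $u_2$ at $z_0$.

For large $\tau$, these modifications of $\mathcal B_1$ exhaust the $KV_1$-bundles with Levi bundle $\K'$. Indeed, such a bundle splits over the affine scheme $X\setminus\{z_0\}$, so it is the modification of the split bundle by some $a\in V_1(\Bd)$. Apply (B4) to the twist of $V_1$ by the modification of $\K'$ by $\xi^{-\tau}$ at $z_0$. It shows that we can choose the splitting so that $a\in V_1^\tau$. Two such bundles then differ by an element $a^{-1}a'\in V_1^\tau$. The required size of $\tau$ depends only on $t$, since $\K'$ is semi-stable with $c_1(\K')=\theta'$. The same argument applies to $\mathcal B_2$.

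By \eqref{eqtype} and Lemma \ref{lemext} we can thus choose $u_1$ such that $\nu(\cP(y)^M)\leq_M\delta$, and $u_2$ such that the Levi bundle of $\cQ(y)$ is semi-stable. Then $y$ is good.
\end{proof}

\section{Newton strata in Harder-Narasimhan strata}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $Z$ be the intersection in the theorem, and let $\E=\E_{b'}$. Let $Z'\subseteq\Gr_{G,-\mu}$ be the subspace of $y$ such that $\E_y$ is semi-stable and $\E_y\dashrightarrow\E$ has Harder-Narasimhan vector $v$. By \eqref{eqperiod} and \eqref{eqaut}, $Z$ has a $C$-point if and only if $Z'$ has one, and
\begin{equation}\label{eqZ}
\dim Z=\dim Z'-\langle2\rho,\nu\rangle.
\end{equation}
Let $P$ be the standard parabolic subgroup with Levi factor $M$. For $y\in Z'$, the Harder-Narasimhan reduction is a reduction $\cP$ of $\E$ to $P$ with $\av_M(\deg\cP)=v$. In a trivialization of $\cP$ at $\infty$ we have $\pr_M(y)\in\Gr_{M,-\lambda}$ for an $M$-dominant $\lambda$ that depends only on $y$. It is a weight of $V_\mu$ by Corollary \ref{corfib}(1). Flatness means that $\omega_i(\lambda)=\omega_i(v)$ for $i\notin I_M$. Thus $Z'$ is a finite union of subspaces $Z'_\lambda$, with $\lambda$ as in Definition \ref{defD}(1).

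Fix such a $\lambda$ and a reduction $\cP$ with $\av_M(\deg\cP)=v$. We claim that the points of $Z'_\lambda$ with Harder-Narasimhan reduction $\cP$ form the space
\begin{equation}\label{eqfibre}
\{y\in\Gr_{G,-\mu}\mid\pr_M(y)\in O_\lambda(\cP^M)\},
\end{equation}
where $O_\lambda(\cP^M)\subseteq\Gr_{M,-\lambda}$ is the open set of Corollary \ref{corwa} for $M$. One inclusion holds by Theorem \ref{thmhn}. Conversely, for $y$ in \eqref{eqfibre} the Levi bundle of $\cP_y$ is semi-stable, and its Harder-Narasimhan vector $v-\av_M(\lambda)$ is central in $G$. By (B4), $\cP_y$ is split, so $\E_y$ is semi-stable. Moreover $\cP$ is flat, and by uniqueness it is the Harder-Narasimhan reduction. This proves the claim.

For $i\in I_M$, the analog of $\omega_i$ for $M$ is $\omega_i-\omega_i\circ\av_M$. So by Corollary \ref{corwa}, the set $O_\lambda(\cP^M)$ is non-empty if and only if for each $i\in I_M$
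\begin{equation}\label{eqindec}
\omega_i(\nu(\cP^M))<\omega_i(\lambda)\quad\text{or}\quad\omega_i(\nu(\cP^M))=\omega_i(v).
\end{equation}
For a small rational $\varepsilon>0$, the same for all $\lambda$, consider the $M$-dominant vector
$$\delta_\lambda=v+(1-\varepsilon)(\lambda-\av_M(\lambda))\in\fa.$$
We have $\omega_i(\delta_\lambda)=(1-\varepsilon)\omega_i(\lambda)+\varepsilon\omega_i(v)$ and $\omega_i(\lambda)\geq\omega_i(v)$ for all $i$. Hence $\fl{\delta_\lambda}=\lambda^-$. Since the Harder-Narasimhan vectors of $M$-bundles lie in a lattice, \eqref{eqindec} is equivalent to $\cP\in\R(\delta_\lambda)$. Furthermore, $\omega_i(\fl v)=\omega_i(v)$ for $i\notin I_M$ because $v=\nu(\E_{b''})$. So Theorem \ref{thmred} applies to $\delta_\lambda$.

We obtain a map $Z'_\lambda\to\R(\delta_\lambda)$ with fibers \eqref{eqfibre}. By Lemma \ref{lempure} and Corollary \ref{corfib}(1),
\begin{equation}\label{eqZl}
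\dim Z'_\lambda\leq\langle\rho,\mu+\lambda\rangle+\dim\R(\delta_\lambda).
\end{equation}
If $\lambda$ is a $\leq_M$-maximal weight, then equality holds and the map is surjective on $C$-points.

Any $\lambda$ satisfies $\lambda\leq_M\lambda'$ for some maximal weight $\lambda'$, which is again as in Definition \ref{defD}(1). Then $\langle\rho,\lambda\rangle\leq\langle\rho,\lambda'\rangle$ and $\delta_\lambda\leq_M\delta_{\lambda'}$, so $\R(\delta_\lambda)\subseteq\R(\delta_{\lambda'})$. Consequently $Z'$ is non-empty if and only if some $\R(\delta_\lambda)$ is non-empty, and $\dim Z'$ is the maximum of the right hand side of \eqref{eqZl}. In both statements it suffices to use maximal $\lambda$. The theorem now follows from Theorem \ref{thmred} and \eqref{eqZ}.
\end{proof}

The same argument decides whether a Newton stratum is contained in the weakly admissible locus, using only maximal parabolic subgroups.

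\begin{cor}\label{corcont}
Let $[b']\in B(G,\mu,b)$, let $\nu=\nu(\E_{b'})$, and let $L$ be its centralizer. Then $\Gr_{G,\mu,b}^{[b']}$ has a point that is not weakly admissible if and only if there are
\begin{enumerate}
\item an index $i\in I$, where we write $M$ for the Levi factor of $P_i$,
\item an $M$-dominant weight $\lambda$ of $V_\mu$ with $\omega_i(\fl\lambda)=\omega_i(\lambda)>0$, and
\item an element $w\in W^\Gamma$ that is shortest in $W_MwW_L$,
\end{enumerate}
such that $w\fl\nu-\fl\lambda\in\Lambda$ is a sum of coroots $\alpha^\vee$ for roots $\alpha$ of $P_i$ with $\langle\alpha,w\nu\rangle\leq0$.
\end{cor}
\begin{proof}
By Theorem \ref{thmred}, the existence of $w$ for given $i$ and $\lambda$ means that $\R(\lambda-\nu_b)\neq\emptyset$. A modification that is not weakly admissible has a flat reduction $\cP$ to some $P_i$ with $\omega_i(\deg\cP)>0$. Let $\lambda$ be the type of the induced modification of Levi bundles. Then $\omega_i(\lambda)=\omega_i(\deg\cP)$, so (2) holds, and $\cP\in\R(\lambda-\nu_b)$ by (B5) for $M$.

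Conversely, let $\cP\in\R(\lambda-\nu_b)$. We may replace $\lambda$ by a $\leq_M$-maximal weight above it. By (B5), some point of $\Gr_{M,-\lambda}$ modifies $\cP^M$ into a semi-stable bundle. By Corollary \ref{corfib}(1) it lifts to some $y\in\Gr_{G,-\mu}$. As above, $\E_{b',y}$ is semi-stable and $\cP$ is flat. Since $\omega_i(\deg\cP)>0$, this modification is not weakly admissible.
\end{proof}

\begin{ex}\label{exgl3}
Let $G=\GL_3$, $b=1$ and $\mu=(m,0,-m)$. Let $\nu=(\nu_1,\nu_2,\nu_3)\leq\mu$ with integers $\nu_1>\nu_2>\nu_3$, and let $v=(a,-\frac a2,-\frac a2)$ for an integer $0<a\leq m$. The only maximal $\lambda$ is $(a,m-a,-m)$, and $\lambda^-=(a,m-a-1,1-m)$. We have $K=T$, and there are three choices of $w$.

For $w=1$ we have $\Psi_w=\{-\alpha_2\}$. The equation in Definition \ref{defD}(3) says that $\nu_1=a$ and $n_{-\alpha_2}=m+\nu_3-1$. For $w\nu=(\nu_2,\nu_1,\nu_3)$ we have $\Psi_w=\{\alpha_1,-\alpha_2\}$, and it says that $n_{\alpha_1}=\nu_2-a$ and $n_{-\alpha_2}=m+\nu_3-1$. For $w\nu=(\nu_3,\nu_1,\nu_2)$ it would force $\nu_3\geq a$, which is impossible. Hence the two strata meet if and only if
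$$\nu_3>-m\quad\text{and}\quad(a=\nu_1\ \text{ or }\ a\leq\nu_2),$$
and the intersection then has dimension $3m-\nu_1+2\nu_3+\max(\nu_2-a,0)$. For $m=5$ and $\nu=(3,1,-4)$, the values $a=1$ and $a=3$ occur, but $a=2$ does not.
\end{ex}

\begin{remark}\label{remnonbasic}
The assumption that $b$ is basic is essential for \eqref{eqfibre}. For non-basic $b$ and a reduction $b_M$ to $M$, a $P$-bundle with Levi bundle $\E_{b_M}$ need not be split. The requirement that $\cP_y$ comes from a reduction of $b$ is then an additional condition on $y$, which our method does not control.
\end{remark}

\end{document}
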